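\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Magnetic eigenvalue bounds in the plane]
{A short proof of Kova\v{r}\'{\i}k's eigenvalue bounds for magnetic Schr\"odinger operators in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Kova\v{r}\'{\i}k's bound on the number of negative eigenvalues of a two-dimensional Schr\"odinger operator with an arbitrary non-zero magnetic field. The proof consists of one Hilbert--Schmidt estimate for a Green function, and it removes the loss in the logarithmic weight. His other three eigenvalue bounds are derived from the same Hilbert--Schmidt norm, with no symmetry assumption on the field.
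\end{abstract}

\maketitle

\section{\bf Introduction}

Let $A\in L^2_{loc}(\R^2,\R^2)$ be a vector potential with field $B=\curl A$, and let
$$
H_B=(i\nabla+A)^2\qquad\text{in } L^2(\R^2).
$$
We are concerned with the number $N(H_B-V,0)$ of negative eigenvalues created by a potential $V\geq0$. In dimensions $d\geq3$ the corresponding number is at most $C_d\int V^{d/2}$, by the inequality of Cwikel, Lieb and Rozenblum \cite{cw,lieb,ro1}. In the plane no such bound is possible for $B=0$, because arbitrarily weak potentials bind.

A non-zero field removes this obstruction \cite{lw,we}. Kova\v{r}\'{\i}k \cite[Thm.~3.1]{ko} proved that for every $B\neq0$ and every $a>0$,
\begin{equation}\label{kov}
N(H_B-V,0)\leq C(B,a)\int_{\R^2}V\,\Big((1+|\log|x||)^{1+a}+\log(1+V)\Big)\,dx .
\end{equation}
His proof combines Lieb's trace inequality with heat kernel estimates on weighted manifolds and with a Hardy inequality of Weidl.

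Our purpose is to prove \eqref{kov} directly, including the endpoint $a=0$. The idea is to count eigenvalues with the Green function $G$ of an operator in which $V$ enters with the \emph{repulsive} sign. This gives
$$
N(H_B-V,0)\leq C\iint V(x)\,G(x,y)^2\,V(y)\,dx\,dy,\qquad \int G(x,y)V(y)\,dy\leq1 .
$$
The second inequality absorbs one factor $G$ and one factor $V$. The other factor $G$ is bounded by an explicit logarithm. Its singularity on the diagonal is harmless, since by symmetry we may assume $V(y)\leq V(x)$.

The whole proof of \eqref{kov}, including the Hardy inequality that it needs, is in Sections \ref{sec:main} and \ref{sec:hardy}. Sections \ref{sec:second} and \ref{sec:radial} treat the other eigenvalue bounds of \cite{ko}, and earlier work is discussed in Section \ref{sec:disc}.

\section{\bf Preliminaries and notation}\label{sec:prelim}

We write
$$
Q[u]=\int_{\R^2}|(i\nabla+A)u|^2\,dx,\qquad \jb{x}=(1+|x|^2)^{1/2},\qquad w(x)=4\jb{x}^{-4}.
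$$
The operator $H_B$ is defined by the closure of $Q$ from $C_0^\infty(\R^2)$, and $\curl A$ is taken in the sense of distributions. Throughout, $0\leq V\in L^1_{loc}(\R^2)$. We define $N(H_B-V,0)$ as the supremum of the dimensions of subspaces of $C_0^\infty(\R^2)$ on which the form
\begin{equation}\label{form}
Q[u]-\int_{\R^2} V|u|^2\,dx
\end{equation}
is negative definite. If this form is semibounded and closable, this is the dimension of the negative spectral subspace of the associated operator.

For a bounded function $W$ with $\inf W>0$, let $G_W(x,y)$ be the integral kernel of $(-\Delta+W)^{-1}$. It is symmetric and non-negative. We use three standard facts.

\smallskip

\noindent\emph{The diamagnetic inequality} \cite[Thm.~7.21]{ll}, \cite{si1}. One has $|\nabla|u||\leq|(i\nabla+A)u|$ and $|(H_B+W)^{-1}f|\leq(-\Delta+W)^{-1}|f|$ almost everywhere. Such domination passes to Hilbert--Schmidt norms \cite[Thm.~2.13]{si2}, so for bounded $V$
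\begin{equation}\label{diamag}
\big\|V^{1/2}(H_B+W)^{-1}V^{1/2}\big\|_{\HS}^2\leq J(V,W):=\iint V(x)\,G_W(x,y)^2\,V(y)\,dx\,dy .
\end{equation}

\noindent\emph{The maximum principle.} If $f\in L^2(\R^2)$ is real, $h\in C^2(\R^2)$ and $\inf h>0$, then
\begin{equation}\label{mp}
(-\Delta+W)h\geq f\quad\Longrightarrow\quad(-\Delta+W)^{-1}f\leq h .
\end{equation}
Indeed, $v=(-\Delta+W)^{-1}f\in H^2(\R^2)$ vanishes at infinity. So $(v-h)_+$ has compact support, and testing $(-\Delta+W)(v-h)\leq0$ with it shows that it is zero.

\smallskip

\noindent\emph{The Poincar\'e inequality on the unit sphere.} In stereographic coordinates the area element is $w\,dx$, and for real $f\in H^1(\R^2)$ the inequality reads
\begin{equation}\label{poincare}
\int_{\R^2}(f-m)^2\,w\,dx\leq\frac12\int_{\R^2}|\nabla f|^2\,dx,\qquad m=\frac1{4\pi}\int_{\R^2}f\,w\,dx .
\end{equation}

\section{\bf Main results}

In each theorem it is part of the assertion that the form \eqref{form} is semibounded and closable whenever the right hand side is finite. Statements in \cite{ko} are numbered as in the arXiv version.

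\subsection{Bounds for general fields}

\begin{theorem}\label{thm1}
Let $A\in L^2_{loc}(\R^2,\R^2)$ and $B\neq0$. There is a constant $C(B)$ such that for all $V\geq0$,
\begin{equation}\label{main}
N(H_B-V,0)\leq C(B)\int_{\R^2}V(x)\,\log\big(2+|x|+V(x)\big)\,dx .
\end{equation}
\end{theorem}

Since $\log(2+|x|+V)\leq2(1+|\log|x||)+\log(1+V)$, this implies \eqref{kov} for every $a\geq0$.

The weight at infinity can be improved for fields which satisfy, for some $\kappa>0$,
\begin{equation}\label{strong}
Q[u]\geq\kappa\int_{\R^2}\jb{x}^{-2}|u|^2\,dx,\qquad u\in C_0^\infty(\R^2).
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{strong}, and let $E=\{x:\jb{x}^2V(x)>\kappa/2\}$. Then
$$
N(H_B-V,0)\leq C(\kappa)\int_EV(x)\,\log\big(2+\jb{x}^2V(x)\big)\,dx .
$$
In particular, $N(H_B-V,0)\leq C(\kappa,a)\int V^{1+a}(1+|x|)^{2a}\,dx$ for every $a>0$.
\end{theorem}

\begin{remark}\label{rem:lw}
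Let $\Phi(r)=\frac1{2\pi}\int_{|x|<r}B\,dx$. Laptev and Weidl \cite{lw} proved \eqref{strong} under the following condition. For some $\delta\in(0,1/2)$ and $\Lambda>0$, the set $\{r>0:\dist(\Phi(r),\Z)<\delta\}$ is covered by an increasing sequence, finite or infinite, of disjoint intervals $(\alpha_j,\beta_j)$ with
$$
\beta_j-\alpha_j\leq\Lambda\min\{1+\alpha_j,\ \alpha_j-\beta_{j-1},\ \alpha_{j+1}-\beta_j\}.
$$
This condition holds if $B$ is integrable with non-integer total flux. It is the hypothesis of \cite[Thm.~3.4]{ko}, which is therefore contained in Theorem \ref{thm2}.
\end{remark}

\subsection{Bounds in terms of a radial majorant}

In polar coordinates, let $\tilde V(r)=\operatorname{ess\,sup}_\theta V(r,\theta)$.

\begin{theorem}\label{thm3}
Let $A\in L^2_{loc}(\R^2,\R^2)$ and $B\neq0$. Then
$$
N(H_B-V,0)\leq C(B)\Big(\int_{\R^2}V(x)\,|\log|x||\,dx+\int_0^\infty\tilde V(r)\,r\,dr\Big).
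$$
If \eqref{strong} holds, the first integral may be restricted to $|x|<1$.
\end{theorem}

For radial fields these are Theorems 3.9 and 3.8 of \cite{ko}, respectively. (The case $B=0$ has to be excluded there as well.)

\section{\bf Discussion}\label{sec:disc}

\begin{remark}[\bf Other approaches]
Bounds of the type \eqref{main} can also be reached by combining three known results. These are Solomyak's Orlicz norm estimate \cite{so,sh,fl}, the transfer principle of Rozenblum and Frank \cite{ro2,fr}, and Weidl's Hardy inequality. That route gives linear growth in a coupling constant $\lambda$, whereas \eqref{main}, like \eqref{kov}, gives $\lambda\log\lambda$. However, Solomyak's estimate rests on a covering argument and on Trudinger's inequality. The proof below uses no previous eigenvalue bound, covering, Orlicz space or heat kernel estimate.

Baur and Kova\v{r}\'{\i}k \cite{bk} proved the bounds of Theorem \ref{thm3} for decaying, possibly non-radial fields of non-zero flux. They allow an angular $L^p$ norm, $p>1$, in place of $\tilde V$, and they rely on a theorem of Laptev and Netrusov \cite{ln}. Related bounds for singular potentials are in \cite{kr}.
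\end{remark}

\begin{remark}[\bf Origin of the ingredients]
Exchanging part of $H_B$ for a positive potential by means of a Hardy inequality is the first step in \cite{ko}; compare also \cite{mv}. The operator $V^{1/2}(H+V)^{-1}V^{1/2}$ is a resolvent of $V^{-1}H$. It underlies the methods of Lieb \cite{lieb} and of Li and Yau \cite{ly}, and its behaviour under magnetic fields is used in \cite{ro2,fr}. The function $g$ below is, up to a constant, the classical Green function of the sphere. Separating the radial functions, as in Section \ref{sec:radial}, is also a familiar device \cite{so,ln,ko}. The steps which we have not found elsewhere are Lemma \ref{lem:key} and the summation \eqref{sum}.
\end{remark}

\section{\bf Proofs of the main results: general fields}

It suffices to prove the eigenvalue bounds for bounded, compactly supported $V$. Indeed, if \eqref{form} is negative definite on a finite-dimensional subspace, it remains so when $V$ is replaced by $\min\{V,n\}\mathbf 1_{\{|x|<n\}}$ with $n$ large. This replacement does not increase the right hand sides.

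Closability then follows from the bounds themselves. Suppose that the right hand side is finite for $V$. By dominated convergence it is less than $1$ for the potential $2V\mathbf 1_{\{V>n\}}$ with $n$ large. The counting function of this potential thus vanishes, and
$$
\int V|u|^2\,dx\leq\tfrac12\,Q[u]+n\int|u|^2\,dx,\qquad u\in C_0^\infty(\R^2).
$$
Since $Q$ is closable, \eqref{form} is semibounded and closable.

From now on $V$ is bounded and compactly supported.

\subsection{Proof of Theorem \ref{thm1}}\label{sec:main}

\begin{lemma}\label{lem:bs}
Let $U\geq0$ be bounded, and suppose that $Q[u]\geq\gamma\int U|u|^2\,dx$ on $C_0^\infty(\R^2)$ with $\gamma>0$. Then
$$
N(H_B-V,0)\leq(2+\gamma^{-1})^2\,\sup_{\eps>0}J(V,\,U+V+\eps).
$$
\end{lemma}

\begin{proof}
Let \eqref{form} be negative definite on a finite-dimensional space $L\subset C_0^\infty(\R^2)$. For some $\eps>0$ we have $Q[u]+\eps\|u\|^2\leq\|V^{1/2}u\|^2$ on $L$. With $S=H_B+U+V+\eps$ and $M=2+\gamma^{-1}$, it follows that
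$$
\|S^{1/2}u\|^2\leq M\,\|V^{1/2}u\|^2,\qquad u\in L .
$$
So $T=V^{1/2}S^{-1/2}$ satisfies $(f,T^*Tf)\geq M^{-1}\|f\|^2$ for $f\in S^{1/2}L$. Hence
$$
M^{-2}\dim L\leq\|T^*T\|_{\HS}^2=\|TT^*\|_{\HS}^2=\|V^{1/2}S^{-1}V^{1/2}\|_{\HS}^2,
$$
and \eqref{diamag} completes the proof.
\end{proof}

\begin{lemma}\label{lem:green}
Let $W$ be bounded, with $\inf W>0$ and $W\geq w$. Then, almost everywhere,
$$
\int_{\R^2}G_W(x,y)\,W(y)\,dy\leq1,\qquad
G_W(x,y)\leq g(x,y):=\frac1{2\pi}\log\frac{\sqrt e\,\jb{x}\jb{y}}{|x-y|}.
$$
\end{lemma}

\begin{proof}
For the first bound, apply \eqref{mp} with $h=1$ and $f=W\mathbf 1_{\{|x|<n\}}$, and let $n\to\infty$.

For the second, note that $g\geq\frac1{4\pi}$, because $|x-y|\leq\jb{x}\jb{y}$. Moreover $-\Delta_xg=\delta_y-\frac w{4\pi}$, because $\Delta\log\jb{x}=w/2$. Take $0\leq f\in C_0^\infty(\R^2)$ with $\int f=1$, and put $h=\int g(\cdot,y)f(y)\,dy$. Then $h$ is smooth, $h\geq\frac1{4\pi}$, and
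$$
(-\Delta+W)h=f-\frac w{4\pi}+Wh\geq f .
$$
By \eqref{mp}, $\int G_W(\cdot,y)f(y)\,dy\leq\int g(\cdot,y)f(y)\,dy$. As $f$ is arbitrary, $G_W\leq g$.
\end{proof}

Since $\jb{y}\leq|x-y|+\jb{x}$, we have
\begin{equation}\label{gbound}
g(x,y)\leq\frac1{2\pi}\log\big(\sqrt e\,\jb{x}\big)+\frac1{2\pi}\log\Big(1+\frac{\jb{x}}{|x-y|}\Big).
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $G\geq0$ be a symmetric kernel and $b\geq0$ a function such that
$$
\int_{\R^2}G(x,y)V(y)\,dy\leq1,\qquad G(x,y)\leq b(x)+\frac1{2\pi}\log\Big(1+\frac{\jb{x}}{|x-y|}\Big).
$$
Then
$$
\iint V(x)\,G(x,y)^2\,V(y)\,dx\,dy\leq\int_{\R^2}V\Big(\frac1{4\pi}+4b+\frac2\pi\log\big(1+\jb{x}\sqrt V\,\big)\Big)\,dx .
$$
\end{lemma}

\begin{proof}
By symmetry, the double integral is at most twice its part over $\{V(y)\leq V(x)\}$. Fix $x$ with $V(x)>0$, and set
$$
r=V(x)^{-1/2},\qquad t=b(x)+\frac1{2\pi}\log\Big(1+\frac{\jb{x}}r\Big).
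$$
The bound on $G$ gives $G(x,y)\leq t+\frac1{2\pi}\log_+\frac r{|x-y|}$. Since $G^2\leq2tG+(G-t)_+^2$, we obtain
\begin{align*}
\int_{\{y:\,V(y)\leq V(x)\}}G(x,y)^2\,V(y)\,dy
&\leq2t\int_{\R^2} G(x,y)V(y)\,dy+\frac{V(x)}{4\pi^2}\int_{|z|<r}\log^2\frac r{|z|}\,dz\\
&\leq2t+\frac1{8\pi},
\end{align*}
because the last integral equals $\pi r^2/2$. Multiply by $2V(x)$ and integrate over $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem:hardy} below, Lemma \ref{lem:bs} applies with $U=w$. Let $W=w+V+\eps$. By Lemma \ref{lem:green} and \eqref{gbound}, the kernel $G_W$ satisfies the hypotheses of Lemma \ref{lem:key} with $b=\frac1{2\pi}\log(\sqrt e\,\jb{x})$. Therefore
$$
N(H_B-V,0)\leq(2+\gamma^{-1})^2\int_{\R^2}V\Big(\frac5{4\pi}+\frac2\pi\log\big(\jb{x}+\jb{x}^2\sqrt V\,\big)\Big)\,dx .
$$
Since $\jb{x}+\jb{x}^2\sqrt V\leq(2+|x|+V)^3$, this is \eqref{main} with $C(B)=3(2+\gamma^{-1})^2$.
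\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{sec:second}

\begin{proof}
We use Lemma \ref{lem:bs} with $U=4\jb{x}^{-2}$ and $\gamma=\kappa/4$. For every $s\geq1$,
$$
U(y)\geq\frac{4s^2}{(s^2+|y|^2)^2}=s^{-2}\,w(y/s).
$$
Rescaling Lemma \ref{lem:green}, we find that for $W\geq U$,
\begin{equation}\label{scaled}
G_W(x,y)\leq g(x/s,y/s)\qquad\text{for all } s\geq1 .
\end{equation}
By continuity in $s$, the exceptional null set can be chosen independently of $s$. Take $s=\jb{x}$, so that $\jb{x/s}\leq\sqrt2$. By \eqref{gbound}, Lemma \ref{lem:key} now applies with the constant $b=\frac1{2\pi}\log(2\sqrt e)$. This gives
$$
N(H_B-V,0)\leq C(\kappa)\int_{\R^2}V\log\big(2+\jb{x}^2V\big)\,dx .
$$
By \eqref{strong} we have $\int_{\R^2\setminus E}V|u|^2\,dx\leq\frac12Q[u]$, and hence
$$
N(H_B-V,0)\leq N(H_B-2V\mathbf 1_E,0).
$$
The last two estimates prove the first claim. The second follows from $\log(2+t)\leq C(\kappa,a)\,t^a$ for $t>\kappa/2$.
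\end{proof}

\section{\bf A Hardy inequality}\label{sec:hardy}

The following lemma is the only place in the proof of Theorem \ref{thm1} where $B\neq0$ is used. It is a form of Weidl's inequality \cite{we}; see also \cite[Lemma 6.1]{ko}. We prove it by a routine compactness argument.

\begin{lemma}\label{lem:hardy}
If $A\in L^2_{loc}(\R^2,\R^2)$ and $B\neq0$, there is $\gamma>0$ such that
$$
Q[u]\geq\gamma\int_{\R^2}w\,|u|^2\,dx,\qquad u\in C_0^\infty(\R^2).
$$
\end{lemma}

\begin{proof}
Otherwise there are $u_n\in C_0^\infty(\R^2)$ with $\int w|u_n|^2\,dx=4\pi$ and $Q[u_n]\to0$. By the diamagnetic inequality and \eqref{poincare}, $|u_n|\to1$ in $L^2_{loc}$. Since $\nabla u_n-iAu_n\to0$ in $L^2$, the sequence is bounded in $W^{1,1}_{loc}$. By Rellich's theorem, a subsequence converges to some $u$, strongly in $L^1_{loc}$ and weakly in $L^2_{loc}$. The limit satisfies
$$
|u|=1,\qquad\nabla u=iAu .
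$$
In particular $u\in H^1_{loc}$ and $iA=\bar u\nabla u$. The identity $\curl(\bar u\nabla u)=\partial_1\bar u\,\partial_2u-\partial_2\bar u\,\partial_1u$ extends from smooth functions to $H^1_{loc}$ by approximation. It gives $iB=A_1A_2-A_2A_1=0$, a contradiction.
\end{proof}

By gauge invariance \cite{le}, the best constant $\gamma$ depends only on $B$.

\section{\bf Proofs of the main results: radial majorants}\label{sec:radial}

\begin{proof}[Proof of Theorem \ref{thm3}]
We use Lemma \ref{lem:bs} with $U=w$ for the first claim, and with $U=4\jb{x}^{-2}$ for the second. Put $P=-\Delta+U+\eps$ and $K=V^{1/2}P^{-1}V^{1/2}$. By the resolvent identity, $V^{1/2}(P+V)^{-1}V^{1/2}=K(1+K)^{-1}$. Hence
$$
J(V,U+V+\eps)=\tr\varphi(K),\qquad\varphi(t)=\frac{t^2}{(1+t)^2}.
$$
Let $\Pi$ be the orthogonal projection onto radial functions; it commutes with $P$. Write $K=K_0+K_1$ with $K_0=V^{1/2}\Pi P^{-1}V^{1/2}$. Both summands are compact and non-negative. The eigenvalues, in decreasing order, satisfy $\lambda_j(K)\geq\lambda_j(K_1)$, and Ky Fan's inequality gives $\sum_{j\leq n}(\lambda_j(K)-\lambda_j(K_1))\leq\tr K_0$. Since $0\leq\varphi'\leq1$, we conclude that
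\begin{equation}\label{split}
\tr\varphi(K)\leq\tr K_0+\tr\varphi(K_1).
\end{equation}

The kernel $\Gamma(|x|,|y|)$ of $\Pi P^{-1}$ is the angular mean of $G_{U+\eps}$. Being a multiple of a Sturm--Liouville Green function, it is continuous on $(0,\infty)^2$, and $\tr K_0=\int V(x)\,\Gamma(|x|,|x|)\,dx$. The angular mean of $\log|x-y|$ is $\log\max\{|x|,|y|\}$. So Lemma \ref{lem:green} and \eqref{scaled} give
$$
\Gamma(r,r)\leq\frac1{2\pi}\log\frac{\sqrt e\,s\,\jb{r/s}^2}{r},
$$
where we take $s=1$ in the first case and $s=\max\{1,r\}$ in the second. Thus $\tr K_0$ is at most a constant times
$$
\int V\,(1+|\log|x||)\,dx\qquad\text{or}\qquad\int V\,\Big(1+\log_+\frac1{|x|}\Big)\,dx,
$$
respectively. Note also that $\int V\,dx\leq2\pi\int_0^\infty\tilde V\,r\,dr$.

It remains to estimate $\tr\varphi(K_1)$. The non-zero eigenvalues of $K_1$ are those of $(1-\Pi)P^{-1/2}VP^{-1/2}(1-\Pi)$, so they do not decrease when $V$ is replaced by $\tilde V$. After this replacement the variables separate, and
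$$
\tr\varphi(K_1)\leq\sum_{m\neq0}\int_0^\infty\!\!\int_0^\infty\tilde V(r)\,G_m(r,\rho)^2\,\tilde V(\rho)\,r\,dr\,\rho\,d\rho .
$$
Here $G_m\geq0$ is the Green function of $-r^{-1}\partial_rr\partial_r+m^2r^{-2}+U+\eps+\tilde V$ in $L^2(\R_+,r\,dr)$. Green functions decrease as the potential increases. Dropping $m^2r^{-2}$, or dropping $U+\eps+\tilde V$, we get
$$
G_m\leq G_0,\qquad G_m(r,\rho)\leq\frac1{2|m|}\min\Big\{\frac r\rho,\frac\rho r\Big\}^{|m|}\leq\frac1{2|m|}.
$$
Consequently,
\begin{equation}\label{sum}
\sum_{m\neq0}G_m^2\leq2\int_0^\infty\min\Big\{G_0,\frac1{2k}\Big\}^2dk=2\,G_0 .
\end{equation}
The first bound of Lemma \ref{lem:green} gives $\int_0^\infty G_0(r,\rho)\tilde V(\rho)\,\rho\,d\rho\leq1$. Hence
$$
\tr\varphi(K_1)\leq2\int_0^\infty\tilde V(r)\,r\,dr .
$$
Both terms in \eqref{split} are now bounded uniformly in $\eps$, and the theorem follows.
\end{proof}

\end{document}
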